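\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\kk{\mathbf{k}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\def\J{\mathbf{J}}
\def\x{\times}
\def\d{\partial}
\def\e{\varepsilon}
\def\sign{\operatorname{sign}}

\title{Splicing and self-similarity in knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey, and Leidy conjectured that many satellite operations of winding number zero are injective on the knot concordance group, making that group self-similar. We construct operations of winding number zero which determine an arbitrary companion modulo the null space $\N$ of a seminorm, an $L^2$ analogue of the stable 4-genus. In fact, the resulting knots are linearly independent as soon as the companions are nonzero and distinct modulo $\N$. The statement can be iterated. It yields a free suboperad of Budney's splicing operad, together with free algebras over it inside the concordance group. Every term of the solvable filtration has infinite rank modulo $\N$.
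\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the action of splicing on concordance classes of knots. Splicing, also called infection or the satellite construction, takes the strands of one knot which pass through a disk and ties them into a second knot, the companion. Budney assembled these operations into an operad and showed that the space of long knots is free over a suboperad \cite{Budney}. On isotopy classes, this expresses the uniqueness of the satellite decomposition. Burke and Koytcheff extended the operad to infection by string links \cite{BK}. Their motivation was the proposal of Cochran, Harvey, and Leidy \cite{CHL} that iterated infection gives a fractal structure to the concordance group $\C$, where no satellite decomposition is available.

The conjecture of Cochran, Harvey, and Leidy is that many operations of winding number zero embed $\C$ in itself, with images that meet only in $0$. They also asked whether such operations preserve linear independence. They proved that their ``robust doubling operators'' are injective on a particular subgroup, generated by iterated satellites of knots with independent signatures. Later, Cochran, Davis, and Ray proved injectivity theorems for nonzero winding number \cite{CDR}. In winding number zero injectivity can fail \cite{CD}, and the positive results that we know of concern specially chosen companions. Thus Cha and Kim showed that, under a condition on the Blanchfield form, every iterate of an operation has image of infinite rank \cite{ChaKim}. Further results on rank are in \cite{HPC, DHMS, LivRank}, and metric evidence for the conjecture is in \cite{CHP}.

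Here we place no restriction on the companions. Rather than evaluating an invariant, we start from a 4-manifold bounded by the satellites and build out of it 4-manifolds bounded by many copies of the companions. The price is that we recover a companion only modulo a subgroup $\N\subset\C$, which we now define.

\subsection{Basic definitions and remarks}

Manifolds are compact, oriented, and topological. Knots are smooth and oriented, and $M_K$ is the $0$-surgery on $K$. Let $\F$ be the field of fractions of the rational group ring of the additive group $\Q$. A class $\psi\in H^1(X;\Q)$ makes $\F$ a local system on $X$, and we put
\[
b_i(X,\psi)=\dim_\F H_i(X;\F).
\]
If $X$ is connected and $\psi\neq0$, this is the $L^2$-Betti number of the infinite cyclic cover determined by $\psi$, that is, the rank of its homology over $\Lambda=\Q[t^{\pm1}]$. For a finite complex we have $b_i(X,\psi)\le b_i(X)$, since specializing a matrix cannot raise its rank.

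\begin{definition}\label{Norm}
A \emph{filling} of a closed 3-manifold $M$ with a class $\chi\in H^1(M;\Q)$ is a 4-manifold $W$ with $\d W=M$, together with an extension $\psi\in H^1(W;\Q)$ of $\chi$. Let $\delta(M,\chi)$ be the minimum of $b_2(W,\psi)$ over all fillings. Write $(M_K,x)$ for $M_K$ with the class taking the value $x\in\Q$ on the meridian. Set
\[
\|K\|=\lim_{n\to\infty}\frac{\delta(M_{nK},1)}{n},
\qquad\qquad
\N=\{K\in\C : \|K\|=0\}.
\]
\end{definition}

Fillings exist because $\Omega_3(S^1)=0$. We check in Section \ref{Seminorm} that $\|\cdot\|$ is a seminorm on $\C$. It is modeled on Livingston's stable 4-genus \cite{LivStable}, and it is at most twice the stable topological 4-genus. The number $b_2(W,\psi)$ bounds both the Levine--Tristram signatures and the von Neumann $\rho$-invariants of Cochran, Orr, and Teichner \cite{COT}; see Proposition \ref{Signature} and Remark \ref{Rho}. The quotient $\C/\N$ is torsion-free, and every term of the solvable filtration has infinite rank in it (Corollary \ref{Depth}). Bordism with vanishing $L^2$-Betti numbers has been considered before, by Cappell, Davis, and Weinberger.

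On the other hand, $\N$ contains the knots of finite order, the topologically slice knots, and the rationally slice knots. So it does not matter whether $\C$ denotes the smooth or the topological concordance group. It also means that we do not prove the conjecture of \cite{CHL} itself: we say nothing about companions whose difference lies in $\N$. Moreover, our operations are not the particular ones considered there.

\subsection{Main results}

Our first result says that, modulo $\N$, the outputs of certain operations satisfy no linear relations besides the obvious candidates. It appears below as Theorem \ref{MainThm}.

\begin{T1}
There are splicing operations $P_1,P_2,\dots$, where $P_\alpha$ has $r_\alpha\ge1$ inputs and each number of inputs occurs infinitely often, with the following properties. All winding numbers are zero, and each $P_\alpha$ takes unknots to a slice knot. If $\J_1,\dots,\J_n$ are any tuples of knots and
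\[
\sum_{i=1}^n c_i\,P_{\alpha_i}(\J_i)\in\N \qquad (c_i\in\Z),
\]
then for every $\alpha$ and every nonzero $\xi\in(\C/\N)^{r_\alpha}$, the $c_i$ with $\alpha_i=\alpha$ and $\J_i\equiv\xi$ add up to zero.

In particular, if $P$ and $P'$ are distinct operations in this family with one input, then:
\begin{itemize}
\item If $P(J)$ is concordant to $P(J')$, or merely $P(J)\equiv P(J')$, then $J\equiv J'$.
\item If $P(J)\equiv P'(J')$, then $J\equiv J'\equiv0$.
\item $P$ takes any family of knots which are nonzero and pairwise distinct in $\C/\N$ to a family which is linearly independent in $\C/\N$, and hence in $\C$.
\end{itemize}
\end{T1}

So after choosing representatives, $P$ embeds into $\C/\N$ the free abelian group on the nonzero elements of $\C/\N$. Since the same subgroup $\N$ occurs in the hypothesis and in the conclusion, Theorem 1 can be iterated. This gives a counterpart in concordance to the freeness theorems of \cite{Budney} and \cite{BK}, which appears below as Theorem \ref{FreeThm}.

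\begin{T2}
Let $X$ be any set of knots which are pairwise distinct modulo $\N$ and have nonzero signature functions. Then the knots obtained by applying distinct formal composites of the $P_\alpha$ to elements of $X$ are distinct in $\C/\N$, and those which involve at least one operation are linearly independent there. In particular, the $P_\alpha$ generate a free suboperad of $\pi_0$ of the splicing operad, and $X$ generates a free algebra over it in $\C$.
\end{T2}

\subsection{Organization of the paper}

In Section \ref{Infection}, we recall infection of knots and of 3-manifolds.

In Section \ref{Seminorm}, we establish the properties of the seminorm. We show that any number of infections of a fixed 3-manifold can be split off at a bounded cost.

In Section \ref{Torus}, we study linear relations among infections of the $(3,5)$ torus knot. Cyclic covers turn such a relation into a family of relations among the companions, and we separate the companions by averaging.

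In Section \ref{Operations}, we define the operations $P_\alpha$, prove Theorems 1 and 2, and state two problems.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $K\equiv K'$ means that $K-K'\in\N$; for tuples it is meant in each coordinate.
\item $K^r$ is the reverse of $K$, and $-K$ is its concordance inverse.
\item $\sigma_K$ is the Levine--Tristram signature function, considered at transcendental points of $S^1$.
\item $\zeta=e^{2\pi i/15}$, $\kk=\Q(\zeta)\subset\mathbb{C}$, and $\langle\zeta\rangle$ is the group of 15th roots of unity.
\end{itemize}

\section{Infection}
\label{Infection}

\subsection{Splicing}

Let $\eta=(\eta_1,\dots,\eta_r)$ be an oriented framed link in a 3-manifold $Y$, and let $\J=(J_1,\dots,J_r)$ be a tuple of knots. Identify a tubular neighborhood of $\eta_s$ with the exterior of the unknot, preserving orientation, so that the framed push-off of $\eta_s$ is the meridian. Replace it by the exterior of $J_s$, matching meridians and longitudes. The result $Y(\eta,\J)$ is the \emph{infection} of $Y$ along $\eta$ by $\J$. There is a degree one \emph{collapse map} $Y(\eta,\J)\to Y$ which is a homology equivalence. We use it to identify the cohomology of the two manifolds.

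Suppose that $Y=S^3$, that $\eta$ is a $0$-framed unlink, and that $R$ is a knot disjoint from $\eta$. Then $Y(\eta,\J)\cong S^3$, and $R$ becomes a knot $R(\eta,\J)$ whose $0$-surgery is $M_R(\eta,\J)$. The map $\J\mapsto R(\eta,\J)$ is a \emph{splicing operation}. It is the action of an element of $\pi_0$ of Budney's operad, which is the part of color $1$ in the operad of \cite{BK}, and it is well defined on concordance classes.

The \emph{winding numbers} of the operation are the linking numbers of the $\eta_s$ with $R$. Suppose that they vanish. Then each cyclic cover of $M_R(\eta,\J)$ is the corresponding cover of $M_R$, infected by $J_s$ along every lift of $\eta_s$. So the collapse map is a $\Lambda$-homology equivalence. It identifies the Alexander modules and Blanchfield forms of $R(\eta,\J)$ and $R$, and the two knots have the same signature function.

\subsection{The infection cobordism}

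The following construction is standard; see for example \cite{CHL09}.

\begin{lemma}\label{Cobordism}
Let $Y$ be closed, let $\chi\in H^1(Y;\Q)$, and suppose that $x_s=\chi(\eta_s)\ne0$ for all $s$. Then there is a cobordism $(E,\psi)$ from $(Y,\chi)\sqcup\coprod_s(M_{J_s},x_s)$ to $(Y(\eta,\J),\chi)$ with $b_2(E,\psi)=b_2(Y,\chi)$.
\end{lemma}

\begin{proof}
In $(Y\sqcup\coprod_sM_{J_s})\x[0,1]$, glue the neighborhood of $\eta_s\x\{1\}$ to the surgery solid torus of $M_{J_s}\x\{1\}$, whose core is a meridian $\mu_s$ of $J_s$. The result $E$ has the stated boundary, and the classes extend over it. Since $x_s\neq0$, both $\mu_s$ and $M_{J_s}$ are $\F$-acyclic. Hence $H_*(E,Y;\F)=\bigoplus_sH_*(M_{J_s},\mu_s;\F)=0$.
\end{proof}

\section{A seminorm on the concordance group}
\label{Seminorm}

\subsection{Formal sums of knots}

We will repeatedly glue fillings together. Suppose that $W$ is obtained from a possibly disconnected $(W',\psi')$ by identifying disjoint closed submanifolds $Y$ and $-Y$ of $\d W'$ on which $\psi'$ restricts to the same class $\chi$. By the Mayer--Vietoris sequences, $\psi'$ comes from a class $\psi$ on $W$, and
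\begin{equation}\label{Gluing}
b_2(W,\psi)\le b_2(W',\psi')+b_1(Y,\chi).
\end{equation}
In particular, gluing along $(M_K,x)$ with $x\ne0$ costs nothing.

Let $\A$ be the free abelian group on symbols $[K,x]$, where $K$ is a knot and $x\in\Q^*$. We make the convention that $[K,0]=0$. An element $a=\sum_i\e_i[K_i,x_i]$ with $\e_i=\pm1$ and $x_i\ne0$ determines the manifold $\coprod_i\e_i(M_{K_i},x_i)$, and we write $\delta(a)$ for its invariant $\delta$. This does not depend on how $a$ is written, since a cancelling pair of terms can be added using a product and removed using (\ref{Gluing}). Clearly $\delta(a+a')\le\delta(a)+\delta(a')$ and $\delta(-a)=\delta(a)$. Therefore the limit
\[
\|a\|=\lim_{n\to\infty}\delta(na)/n
\]
exists, satisfies the triangle inequality, and has $\|na\|=|n|\,\|a\|$. Let $\V$ be the quotient of $\A$ by the elements of norm zero.

For $q\in\Q^*$, the \emph{rescaling} $[K,x]\mapsto[K,qx]$ is an isometry of $\V$, because $b_2(W,q\psi)=b_2(W,\psi)$.

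\begin{proposition}\label{Basic}
For each $x\in\Q^*$, the map $K\mapsto[K,x]$ is a homomorphism $\C\to\V$ with $\|[K,x]\|=\|K\|$. Its kernel is $\N$. Furthermore $[K^r,x]=[K,-x]$ in $\V$, and $\|K\|\le2g_4^{\mathrm{top}}(K)$.
\end{proposition}

\begin{proof}
Infection of $M_K$ along a meridian by $J$ gives $M_{K\#J}$. So $\delta([K\#J,x]-[K,x]-[J,x])=0$ by Lemma \ref{Cobordism}. This proves additivity and shows that $\delta(M_{nK},x)=\delta(n[K,x])$, which gives the equality of norms. If $K$ bounds a locally flat disk in a rational homology ball, the exterior of the disk is a filling with $b_2=0$. Thus the map is defined on $\C$. The pairs $(M_{K^r},x)$ and $(M_K,-x)$ are equal. Finally, if $K$ bounds a locally flat surface of genus $g$ in $D^4$, then $(M_K,1)$ has a filling with $b_2=2g$ \cite{Cha}.
\end{proof}

\subsection{Signatures}

\begin{proposition}\label{Signature}
We have $|\sigma_K(\omega)|\le2\|K\|$ for all transcendental $\omega\in S^1$.
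\end{proposition}

\begin{proof}
Let $(W,\psi)$ be a filling of $(M_K,1)$, let $b=b_2(W,\psi)$, and write $\psi(H_1(W;\Z))=\frac1c\Z$. Sending $1/c$ to a transcendental $z\in S^1$ gives a twisted intersection form on a space of dimension $b$. Its signature satisfies $\sign_zW-\sign W=\sigma_K(z^c)$; see \cite{Powell} for the topological category. The right side vanishes for $z$ near $1$, so $|\sign W|\le b$. Hence $|\sigma_K|\le2b$. Now apply this to the multiples of $K$.
\end{proof}

\begin{remark}\label{Rho}
The same bound holds at higher orders. Suppose that $W$ is connected and that $\psi$ factors through a map $\varphi\colon\pi_1W\to\Gamma$, where $\Gamma$ is poly-torsion-free-abelian. By Strebel's theorem \cite{Strebel}, applied to the kernel of $\Gamma\to\Q$, a square matrix over $\Z\Gamma$ which is nonsingular over $\F$ is injective. So the second $L^2$-Betti number of $W$ over $\Gamma$ is at most $b$, and $|\rho(M_K,\varphi)|\le2b$. We will not need this fact.
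\end{remark}

\subsection{Splitting off infections}

We first bound $\delta$ uniformly in the cohomology class.

\begin{lemma}\label{Uniform}
For every closed 3-manifold $Y$, the numbers $\delta(Y,\chi)$ are bounded as $\chi$ ranges over $H^1(Y;\Q)$.
\end{lemma}

\begin{proof}
Choose a map from $Y$ to a torus $(S^1)^r$ which is onto on $H^1$. The group $\Omega_3((S^1)^r)\cong H_3((S^1)^r)$ is generated by 3-tori. So there is a cobordism $Z$ over $(S^1)^r$ from $Y$ to a disjoint union of, say, $n$ 3-tori. Every $\chi$ extends over $Z$. A rational class on a 3-torus vanishes on some primitive element of $H_1$, so it extends over a copy of $S^1\x S^1\x D^2$. By (\ref{Gluing}), $\delta(Y,\chi)\le b_2(Z)+4n$.
\end{proof}

Next we deal with infections along curves on which $\chi$ vanishes. We use Freedman's hyperbolic embedding theorem \cite{FQ}, in the form given in \cite[Section 2.1]{PRT}. For oriented manifolds it reads as follows.

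\begin{theorem}[Freedman]\label{Freedman}
Let $W$ be a connected oriented 4-manifold whose fundamental group is good, for instance trivial or infinite cyclic. Let $\lambda$ be the equivariant intersection form. If $a_1,b_1,\dots,a_n,b_n\in\pi_2W$ satisfy $\lambda(a_i,b_j)=\delta_{ij}$ and $\lambda(a_i,a_j)=\lambda(b_i,b_j)=0$, then $W$ is homeomorphic to $W'\#\,n(S^2\x S^2)$ for some $W'$.
\end{theorem}

The next lemma is a simple relative of the theorem of Cochran, Friedl, and Teichner on infection along null-homotopic curves \cite{CFT}.

\begin{lemma}\label{Null}
Let $Y$ be closed and connected, and let $\chi\in H^1(Y;\Q)$. The numbers $\delta(Y(\eta,\J),\chi)$ are bounded as $\eta$ ranges over all framed links with $\chi(\eta_s)=0$ for every $s$, and $\J$ ranges over all tuples of knots.
\end{lemma}

\begin{proof}
Fix a connected filling $(U,\psi)$ of $(Y,\chi)$. After finitely many surgeries on loops, $\psi\colon\pi_1U\to\Q$ is injective. Then $\pi_1U$ is trivial or infinite cyclic, and each $\eta_s$ is null-homotopic in $U$.

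Since $J_s$ is obtained from the unknot by crossing changes, its exterior is obtained from the exterior of the unknot by $\pm1$-surgeries. The surgery curves have linking number zero with each other and with the unknot. Place them in the neighborhood $\nu_s$ of $\eta_s$, where they are null-homotopic, and attach 2-handles to $U$ along them. The resulting manifold $U^+$ fills $(Y(\eta,\J),\chi)$ and has the same fundamental group as $U$.

The core of each handle, together with a null-homotopy in the collar $\nu_s\x[0,1]$, is an immersed sphere. The union of this collar and its handles has trivial image in $\pi_1U^+$. So the equivariant intersection matrix of the spheres is the ordinary one, which is diagonal with entries $\pm1$. Add copies of $\pm\mathbb{CP}^2$ so that each sign occurs $n\ge1$ times. The integral form $n\langle1\rangle\oplus n\langle-1\rangle$ is the sum of $\langle1\rangle\oplus\langle-1\rangle$ and $n-1$ hyperbolic planes. Splitting these off by Theorem \ref{Freedman} leaves a filling with second Betti number $b_2(U)+2$.
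\end{proof}

\begin{proposition}\label{Split}
Let $Y$ be closed and connected, and let $\chi\in H^1(Y;\Q)$. There is a constant $C$ such that for every framed link $\eta\subset Y$ and every $\J$, there is a cobordism $(W,\psi)$ with $b_2(W,\psi)\le C$ from
\[
\coprod_{\chi(\eta_s)\ne0}\bigl(M_{J_s},\chi(\eta_s)\bigr)
\qquad\text{to}\qquad (Y(\eta,\J),\chi).
\]
\end{proposition}

\begin{proof}
Let $Y_0$ be the result of infecting $Y$ along only those $\eta_s$ with $\chi(\eta_s)=0$. It has the same Betti numbers as $Y$. Apply Lemma \ref{Cobordism} to $Y_0$ and the remaining curves, and cap off $Y_0$ using Lemma \ref{Null}. By (\ref{Gluing}), the result has $b_2(W,\psi)\le b_2(Y)+\delta(Y_0,\chi)+b_1(Y)$, which is bounded.
\end{proof}

\section{Infections of a torus knot}
\label{Torus}

\subsection{Decorations and their profiles}

Let $T$ be the $(3,5)$ torus knot. We use two facts about it. First, $M_T$ fibers over the circle with a closed fiber $\Sigma$ and monodromy of order $15$. Second, the Alexander polynomial of $T$ is the 15th cyclotomic polynomial. So we may identify $H_1(M_T;\Lambda)$ with the field $\kk$, on which $t$ acts as $\zeta$. We do so in such a way that $1\in\kk$ is an integral class.

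\begin{definition}\label{Profile}
A \emph{decoration} $D=(\eta,\J)$ consists of a $0$-framed oriented unlink $\eta$ in $S^3\setminus T$, whose components have linking number zero with $T$, and a tuple of knots $\J$. Write $K_D=T(\eta,\J)$. Let $a_s\in\kk$ be the class of a lift of $\eta_s$ to the infinite cyclic cover. The \emph{profile} of $D$ is the function
\[
f_D\colon\kk^*\to\V,\qquad
f_D(z)=\sum_{\substack{s,\ i\in\Z/15\\ \zeta^ia_s\in\Q z}}\bigl[J_s,\ \zeta^ia_s/z\bigr].
\]
Two profiles $f$ and $f'$ are \emph{equivalent} if there is $u\in\kk$ with $|u|=1$ such that $f(z)=f'(uz)$ for all $z$.
\end{definition}

The profile does not depend on the choice of lifts, and $f_D(\zeta z)=f_D(z)$. For $q\in\Q^*$, the value $f_D(qz)$ is a rescaling of $f_D(z)$. The goal of this section is the following result.

\begin{theorem}\label{ProfileThm}
Let $D_1,\dots,D_n$ be decorations, let $\e_i=\pm1$, and suppose that $\sum_i\e_iK_{D_i}\in\N$. Then for every nonzero profile $f$, the $\e_i$ for which $f_{D_i}$ is equivalent to $f$ add up to zero.
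\end{theorem}

In Sections \ref{Covers}--\ref{Blanchfield} we fix the following data. Let $D_1,\dots,D_\ell$ be decorations, with knots $J_{j,s}$ and classes $a_{j,s}$. Let $(W,\psi)$ be a connected filling of
\[
M=\coprod_{j=1}^\ell\e_j\,(M_{K_{D_j}},1)
\]
with $\psi(H_1(W;\Z))=\Z$, and put $b=b_2(W,\psi)$. We have $H_1(M;\Lambda)=\kk^\ell$. Let $L$ and $H$ be the kernel and image of $\kk^\ell\to H_1(W;\Lambda)$, and let $e_j\in H$ be the image of the $j$-th basis vector. The lifts of the infection curves represent the vectors
\[
v_{j,s,i}=\zeta^ia_{j,s}\,e_j\in H\qquad(i\in\Z/15).
\]
For a $\Q$-linear map $\chi\colon H\to\Q$ and a $\Q$-subspace $\Pi\subset H$, define
\[
S_\Pi(\chi)=\sum_{(j,s,i)\,:\ v_{j,s,i}\in\Pi}\e_j\,\bigl[J_{j,s},\ \chi(v_{j,s,i})\bigr]\in\A,
\qquad\qquad S(\chi)=S_H(\chi).
\]

\subsection{Cyclic covers}
\label{Covers}

The sum $S(\chi)$ has the shape of Litherland's formula for the Casson--Gordon invariants of a satellite \cite{Litherland}. The idea of playing such a sum against the homology of large cyclic covers of $W$ goes back to Casson and Gordon \cite{CG}. The difference here is that our characters have infinite order and that we keep the 4-manifold itself, rather than a signature.

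\begin{proposition}\label{CoverProp}
For every $\chi$, we have $\|S(\chi)\|\le15b$.
\end{proposition}

\begin{proof}
Let $d=15N$. Write $W_d$, $M_d$ and $W_\infty$, $M_\infty$ for the $d$-fold and the infinite cyclic covers. Extend $\chi$ from $H\subset H_1(W_\infty;\Q)$ to a class in $H^1(W_\infty;\Q)$. Below, $O(1)$ stands for a quantity bounded independently of $N$.

First consider the boundary. The infinite cyclic cover of $M_T$ is $\Sigma\x\R$, and its $d$-fold cover is $\Sigma\x(\R/d\Z)$. On the $j$-th component of $M_\infty$, the class $\chi$ is pulled back from a class $\chi_j\in H^1(\Sigma;\Q)$. Pulling back the $\chi_j$ to $M_d$ gives a class $\chi^{(d)}$ which lifts to $\chi|M_\infty$. Up to the sign $\e_j$, the $j$-th component of $(M_d,\chi^{(d)})$ is an infection of the pair $(\Sigma\x S^1,\chi_j)$, and this pair does not depend on $N$. For each $s$ and each $i\in\Z/15$, there are $N$ infection curves which carry $J_{j,s}$ and have the value $\chi(v_{j,s,i})$. By Proposition \ref{Split}, there is a cobordism with twisted second Betti number $O(1)$ from the manifold representing $N\cdot S(\chi)$ to $(M_d,\chi^{(d)})$. As $b_1(M_d)$ does not depend on $N$, it follows from (\ref{Gluing}) that
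\begin{equation}\label{FirstStep}
\delta(N\cdot S(\chi))\le\delta(M_d,\chi^{(d)})+O(1).
\end{equation}

The class $\chi^{(d)}$ need not extend over $W_d$, so we cut $W_d$ open. By transversality \cite[Section 9.5]{FQ}, a map $W\to S^1$ representing $\psi$ can be chosen so that the preimage of a point is a bicollared, properly embedded 3-manifold $Y$. Delete from $W_d$ an open bicollar of one of the $d$ copies of $Y$. The remainder $W'$ lifts to $W_\infty$, so $\chi$ gives a class on it. On $M'=W'\cap M_d$ this class agrees with $\chi^{(d)}$. Hence the two classes extend over
\[
X=W'\cup_{M'\x\{0\}}\bigl(M_d\x[0,1]\bigr).
\]
The boundary of $X$ consists of $M_d$ and the double of $Y$. The class on the double depends on $N$, but by Lemma \ref{Uniform} we can cap off the double at cost $O(1)$. Thus $\delta(M_d,\chi^{(d)})\le b_2(X)+O(1)$.

Up to homotopy, $X$ is obtained from $W'$ by attaching $\d Y\x[0,1]$, and $W_d$ is obtained from $W'$ by attaching $Y\x[0,1]$. So $b_2(X)\le b_2(W_d)+b_1(\d Y)+b_2(Y)$. By the Wang sequence,
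\[
b_2(W_d)=\dim\operatorname{coker}\bigl(t^d-1\mid H_2(W;\Lambda)\bigr)+\dim\ker\bigl(t^d-1\mid H_1(W;\Lambda)\bigr)\le db+O(1),
\]
since the torsion submodules are finite-dimensional over $\Q$. Together with (\ref{FirstStep}), this gives $\delta(N\cdot S(\chi))\le15Nb+O(1)$.
\end{proof}

\subsection{Averaging over characters}

The norm of $[J,x]$ is bounded as $x$ varies. This allows us to discard terms of $S(\chi)$ by the usual F\o lner averaging argument.

\begin{proposition}\label{Average}
For every $\chi$ and every $\Q$-subspace $\Pi\subset H$, we have $\|S_\Pi(\chi)\|\le30b$.
\end{proposition}

\begin{proof}
Choose a linear map $\theta\colon H\to\Q$ which vanishes on $\Pi$ and is nonzero on each of the finitely many vectors $v=v_{j,s,i}$ outside $\Pi$. After dividing $\theta$ by an integer, each $n_v=\chi(v)/\theta(v)$ is an integer. Consider
\[
\sum_{y=1}^N\bigl(S(\chi+y\theta)-S(y\theta)\bigr).
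\]
By Proposition \ref{CoverProp}, its norm is at most $30bN$. The vectors in $\Pi$ contribute $N\cdot S_\Pi(\chi)$, because $[J,0]=0$. A vector $v\notin\Pi$ with knot $J$ contributes
\[
\pm\sum_{y=1}^N\bigl([J,(y+n_v)\theta(v)]-[J,y\theta(v)]\bigr).
\]
All but at most $2|n_v|$ of these terms cancel, and each has norm at most $\|J\|$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{The Blanchfield form}
\label{Blanchfield}

The Blanchfield form of $T$ is a nonsingular sesquilinear form on a one-dimensional $\kk$-vector space. So the Blanchfield form of $M$ is a nonzero multiple of the hermitian form
\[
h(x,y)=\sum_j\e_j\,x_j\overline{y_j}\qquad\text{on }\kk^\ell.
\]
The following is the familiar statement that a slice disk gives an isotropic kernel, with an error term.

\begin{lemma}\label{Rank}
The restriction of $h$ to any $\kk$-subspace of $L$ has rank at most $b$.
\end{lemma}

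\begin{proof}
We have $L=\d H_2(W,M;\Lambda)$. Let $L_0\subset L$ be the image of the torsion submodule. Since $M$ is acyclic over $\Q(t)$, the module $H_2(W,M;\Lambda)$ has rank $b$, so $\dim_\kk L/L_0\le b$. For a torsion class $x\in H_2(W,M;\Lambda)$ and $y\in H_1(M;\Lambda)$, the Blanchfield pairing of $\d x$ with $y$ equals, up to sign, the linking pairing in $W$ of $x$ with the image of $y$ \cite[Chapter 2]{Hillman}. Hence $h(L_0,L)=0$. So $h|L$ has rank at most $b$, and the same holds on subspaces of $L$.
\end{proof}

Partition $\{1,\dots,\ell\}$ into \emph{blocks} as follows. An index $j$ with $e_j=0$ is a block by itself. The other indices are grouped according to the line $\kk e_j$. Call a block \emph{good} if it is either
\begin{itemize}
\item a singleton $\{j\}$ with $e_j\ne0$, or
\item a pair $\{j,j'\}$ with $\e_j=-\e_{j'}$ and $e_{j'}=ue_j$, where $|u|=1$.
\end{itemize}

\begin{lemma}\label{Blocks}
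At most $3b$ indices lie outside the good blocks. Furthermore, if $\e_j=1$ for all $j$ in a set $I$, then the $e_j$ with $j\in I$ span a $\kk$-subspace of dimension at least $|I|-b$.
\end{lemma}

\begin{proof}
The subspaces $L\cap\kk^B$, for the various blocks $B$, are mutually orthogonal. So by Lemma \ref{Rank} the ranks of $h$ on them add up to at most $b$. It suffices to show that the rank is at least $|B|/3$ when $B$ is not good.

If $B=\{j\}$ with $e_j=0$, the rank is $1$. If $B=\{j,j'\}$ with $e_{j'}=ue_j$, then $L\cap\kk^B$ is spanned by $(u,-1)$. The value of $h$ on this vector is $\e_j|u|^2+\e_{j'}$, which is nonzero unless $B$ is good. If $|B|\ge3$, then $L\cap\kk^B$ is a hyperplane in a nondegenerate space, so the rank is at least $|B|-2\ge|B|/3$.

For the second statement, $h$ is positive definite on $\kk^I$. So $\dim_\kk(L\cap\kk^I)\le b$ by Lemma \ref{Rank}.
\end{proof}

\subsection{Isolating one companion}

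We would like to apply Proposition \ref{Average} to a subspace $\Pi$ for which $S_\Pi(\chi)$ is a large multiple of a single nonzero element. A subspace spanned by a sparse random set of vectors comes close enough.

\begin{proof}[Proof of Theorem \ref{ProfileThm}]
Suppose that the sum in question is nonzero for some $f\ne0$. Changing all the signs if necessary, we may assume that it is positive.

We first fix some constants which depend only on $D_1,\dots,D_n$. Let $r$ bound the number of curves in each decoration, and let $\beta$ bound the norms of the knots in them. Consider the sums of at most $30r$ terms $\pm[J,q]$, where $J$ is one of these knots and $q\in\Q$ satisfies $|q|=|a|/|a'|$ for nonzero classes $a,a'$ of curves in the decorations. There are finitely many such sums. Let $G$ be the number of nonzero elements of $\V$ which they represent, and let $\gamma>0$ be the least norm of such an element. (There is at least one, since $f\neq0$.)

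\emph{Step 1: Choosing a filling.} Let $0<\tau<1/3$. By hypothesis, there is an $m$ such that $m$ copies of $\coprod_i\e_i(M_{K_{D_i}},1)$ have a filling $(W,\psi)$ with $b=b_2(W,\psi)\le\tau m$. Interior connected sums make $W$ connected without changing $b$. Write $\psi(H_1(W;\Z))=\frac1c\Z$, and pass to the $c$-fold cover corresponding to $\Z\subset\frac1c\Z$. This cover is trivial over the boundary, and it multiplies both $m$ and $b$ by $c$. So we may assume that we are in the situation of Sections \ref{Covers}--\ref{Blanchfield}, with $\ell=mn$. Write $f_j$ for the profile of the $j$-th boundary component.

\emph{Step 2: Finding many lines with the same nonzero sum.} Among the indices $j$ with $f_j$ equivalent to $f$, those with $\e_j=1$ outnumber those with $\e_j=-1$ by at least $m$. By Lemma \ref{Blocks}, there are therefore at least $m-3b$ indices $j$ with $\e_j=1$ and $f_j$ equivalent to $f$ which lie in a good block containing no other index with a profile equivalent to $f$. For such a $j$, put
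\[
g_j(z)=f_j(z)\qquad\text{or}\qquad g_j(z)=f_j(z)-f_{j'}(z/u),
\]
according as its block is $\{j\}$, or is $\{j,j'\}$ with $e_{j'}=ue_j$. In both cases the function $g_j$ is not identically zero. All the nonzero vectors $v$ on the line $\kk e_j$ come from the block of $j$. Hence
\begin{equation}\label{Line}
S_{\Q ze_j}(\chi)=g_j(z)\qquad\text{whenever }\chi(ze_j)=1.
\end{equation}

Choose $z_j$ with $g_j(z_j)\ne0$. Since rescaling is an isometry, we may multiply $z_j$ by a rational number so that $w_j=z_je_j$ is one of the vectors $v$ of this block. As $|u|=1$, the element $g_j(z_j)$ is then one of the $G$ elements considered above. So it takes a common value $g$ for at least $(m-3b)/G$ indices $j$. By the second part of Lemma \ref{Blocks}, these indices contain a set $I$ with
\[
|I|\ge\frac{m-3b}{G}-b
\]
such that the $w_j$ with $j\in I$ are linearly independent. Choose $\chi\colon H\to\Q$ with $\chi(w_j)=1$ for all $j\in I$.

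\emph{Step 3: Sampling.} Let $0<p<1$. Choose a subset $R\subset I$ by including each element independently with probability $p$, and let $\Pi$ be the $\Q$-span of the $w_j$ with $j\in R$. A vector $v_{j,s,i}$ lies in $\Pi$ exactly when it is a rational combination of the $w_k$, $k\in I$, whose support is contained in $R$. Vectors with empty support contribute nothing to $S_\Pi(\chi)$. By (\ref{Line}), the vectors in $\Pi$ with a one-element support contribute $|R|\,g$ in total. There are at most $15rnm$ other triples $(j,s,i)$, and the vector of each lies in $\Pi$ with probability at most $p^2$.

Let $Z$ be the number of these other triples whose vector lies in $\Pi$. Proposition \ref{Average} gives $|R|\,\gamma\le30b+\beta Z$. Taking expectations and dividing by $m$, we obtain
\[
p\,\gamma\Bigl(\frac{1-3\tau}{G}-\tau\Bigr)\le30\tau+15\beta rn\,p^2.
\]
The constants here do not depend on $\tau$ or $p$. Letting $\tau\to0$ gives $\gamma/G\le15\beta rn\,p$, which is false for small $p$.
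\end{proof}

\section{Self-similarity under the splicing operad}
\label{Operations}

For an integer $s\ge4$, put $a_s=s+\zeta$. We record three elementary facts.
\begin{itemize}
\item[(A)] The only real element of $\langle\zeta\rangle$ is $1$, since $15$ is odd.
\item[(B)] The number $|a_s|^2=s^2+1+s(\zeta+\zeta^{-1})$ is irrational, and so is $|a_s|^2/|a_{s'}|^2$ for $s\ne s'$. Indeed, $\zeta+\zeta^{-1}$ is irrational, and $(s^2+1)/s$ determines $s$.
\item[(C)] We have $a_4/\overline{a_4}\notin\Q^*\langle\zeta\rangle$. Indeed $0<\tan(\arg a_4)<1/10<\tan(\pi/30)$, so $0<\arg(a_4/\overline{a_4})<\pi/15$, whereas the arguments of elements of $\Q^*\langle\zeta\rangle$ are multiples of $\pi/15$.
\end{itemize}
Any finite list of elements of $\Z[\zeta]$ is the list of classes of an unlink as in Definition \ref{Profile}. To see this, represent the elements by loops in the infinite cyclic cover of the exterior of $T$, project them to $S^3\setminus T$, and change crossings among the resulting curves.

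\subsection{Removing reversal}

Reversing all the knots of a decoration replaces $f_D(z)$ by the equivalent profile $f_D(-z)$. To rule out this ambiguity, we will add to each decoration a fixed knot which is distinct from its reverse. Knots not concordant to their reverses were first found by Livingston \cite{LivReverse}; we need one for which the difference survives modulo $\N$.

\begin{lemma}\label{Marker}
There is a knot $J_*$ with $J_*\not\equiv J_*^r$.
\end{lemma}

\begin{proof}
Let $D$ have two curves, of classes $1$ and $a=a_4$, each carrying a trefoil, and let $J_*=K_D$. Torus knots are invertible, and an inversion of $T$ acts on $\kk$ by a conjugate-linear bijection. So $J_*^r=K_{D'}$, where $D'$ has trefoils on curves of classes $w$ and $w\overline a$, for some $w\in\kk^*$.

The trefoil is not in $\N$, by Proposition \ref{Signature}. By (A) and (B), each value of $f_D$ or $f_{D'}$ has at most one term. So in the group $\kk^*/\Q^*\langle\zeta\rangle$, the supports of the two profiles are $\{1,a\}$ and $\{w,w\overline a\}$. If the profiles were equivalent, these sets would be translates of each other, so $a/\overline a$ or $a\overline a$ would lie in $\Q^*\langle\zeta\rangle$. The first is excluded by (C), and the second by (A) and (B). Now Theorem \ref{ProfileThm} shows that $K_D-K_{D'}\notin\N$.
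\end{proof}

Note that $J_*\notin\N$, because reversal preserves the seminorm.

\subsection{A suboperad of the splicing operad}

\begin{definition}\label{Operators}
Choose pairwise disjoint finite subsets $A_1,A_2,\dots$ of $\{4,5,6,\dots\}$ with $|A_\alpha|=r_\alpha+1\ge2$, such that every such cardinality occurs infinitely often. List $A_\alpha$ as $s_0<\dots<s_{r_\alpha}$, and choose an unlink $\eta^\alpha$ as in Definition \ref{Profile} whose components have classes $a_{s_0},\dots,a_{s_{r_\alpha}}$. For $\J=(J_1,\dots,J_{r_\alpha})$, put
\[
Q_\alpha(\J)=T\bigl(\eta^\alpha,(J_*,J_1,\dots,J_{r_\alpha})\bigr),
\qquad\qquad
P_\alpha(\J)=Q_\alpha(\J)\ \#\ {-Q_\alpha(\mathbf{0})},
\]
where $\mathbf0$ is the tuple of unknots.
\end{definition}

Thus $P_\alpha$ is infection of the ribbon knot $Q_\alpha(\mathbf0)\#-Q_\alpha(\mathbf0)$ along $r_\alpha$ curves of winding number zero. Let $f_{\alpha,\J}$ be the profile of the decoration defining $Q_\alpha(\J)$. By (A) and (B),
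\begin{equation}\label{Values}
f_{\alpha,\J}(\pm a_{s_0})=[J_*,\pm1]\ne0,\qquad\qquad f_{\alpha,\J}(a_{s_i})=[J_i,1]\quad(i\ge1).
\end{equation}

\begin{lemma}\label{Recover}
If $f_{\alpha,\J}$ is equivalent to $f_{\alpha',\J'}$, then $\alpha=\alpha'$ and $\J\equiv\J'$.
\end{lemma}

\begin{proof}
Suppose that $f_{\alpha,\J}(z)=f_{\alpha',\J'}(uz)$ with $|u|=1$. Let $s_0$ be the least element of $A_\alpha$. By (\ref{Values}), $f_{\alpha',\J'}(ua_{s_0})\ne0$, so $ua_{s_0}\in\Q^*\langle\zeta\rangle a_{s'}$ for some $s'\in A_{\alpha'}$. By (B), $s'=s_0$. Hence $\alpha=\alpha'$ and $u\in\pm\langle\zeta\rangle$. Profiles are invariant under $\zeta$, so we may take $u=\pm1$.

If $u=-1$, then $[J_*,1]=[J_*,-1]=[J_*^r,1]$ in $\V$, contrary to Lemma \ref{Marker}. So the two profiles are equal, and (\ref{Values}) gives $\J\equiv\J'$.
\end{proof}

\begin{theorem}\label{MainThm}
Suppose that $\sum_ic_iP_{\alpha_i}(\J_i)\in\N$. Then for every $\alpha$ and every nonzero $\xi\in(\C/\N)^{r_\alpha}$, the $c_i$ with $\alpha_i=\alpha$ and $\J_i\equiv\xi$ add up to zero.
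\end{theorem}

\begin{proof}
The hypothesis says that $\sum_ic_iQ_{\alpha_i}(\J_i)-\sum_ic_iQ_{\alpha_i}(\mathbf0)\in\N$. Choose $\J\equiv\xi$, and apply Theorem \ref{ProfileThm} with $f=f_{\alpha,\J}$. By Lemma \ref{Recover} and Proposition \ref{Basic}, the profile of $Q_{\alpha_i}(\J_i)$ is equivalent to $f$ exactly when $\alpha_i=\alpha$ and $\J_i\equiv\xi$. Since $\xi\ne0$, the profile of $Q_{\alpha_i}(\mathbf0)$ is never equivalent to $f$.
\end{proof}

The three items in Theorem 1 follow by applying this to $P(J)-P(J')$, to $P(J)-P'(J')$, and to a linear combination of the knots $P(J)$ in the given family.

\subsection{A freeness theorem}

Let $X$ be a set of knots. A \emph{term} of height $0$ is an element of $X$. A term of height $n+1$ is a formal expression $P_\alpha(y_1,\dots,y_{r_\alpha})$, where the $y_i$ are terms whose largest height is $n$. The terms form the free algebra on $X$ over the free operad on the symbols $P_\alpha$. Performing the operations turns each term into a knot, its \emph{value}.

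\begin{theorem}\label{FreeThm}
Suppose that the knots in $X$ are pairwise distinct modulo $\N$ and have nonzero signature functions. Then distinct terms have distinct nonzero values in $\C/\N$, and the values of the terms of positive height are linearly independent in $\C/\N$.
\end{theorem}

\begin{proof}
We prove both statements for the terms of height at most $n$, by induction on $n$. For $n=0$ they follow from the hypothesis and Proposition \ref{Signature}.

Consider the terms $P_\alpha(y_1,\dots,y_{r_\alpha})$ of height at most $n+1$. By induction, the tuple of values of the $y_i$ is nonzero in $(\C/\N)^{r_\alpha}$, and together with $\alpha$ it determines the term. So the values of these terms are linearly independent by Theorem \ref{MainThm}. In particular they are distinct and nonzero. Each of them is an infection of a slice knot with winding numbers zero, so its signature function vanishes. By Proposition \ref{Signature}, it therefore differs modulo $\N$ from every element of $X$.
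\end{proof}

Taking $X$ infinite, we see that distinct formal composites of the $P_\alpha$ act differently on $\C$. So the suboperad which they generate is free, and Theorem 2 is proven.

Let $\mathcal{F}_n\subset\C$ be the solvable filtration of \cite{COT}, and let $P$ be one of the $P_\alpha$ with a single input.

\begin{corollary}\label{Depth}
Let $J$ be any knot which is not in $\N$, and let $n\ge1$. Then the knots $P^n(mJ)$, for $m\in\Z\setminus\{0\}$, are linearly independent, and each nontrivial linear combination of them has positive stable topological 4-genus. Furthermore, the image of $\mathcal F_n$ in $\C/\N$ has infinite rank.
\end{corollary}

\begin{proof}
The knots $mJ$ are distinct and nonzero in the torsion-free group $\C/\N$. Apply Theorem \ref{MainThm} $n$ times, and use the inequality in Proposition \ref{Basic}. For the last statement, let $J$ be the connected sum of two right-handed trefoils. It has Arf invariant zero and nonzero signature, so it lies in $\mathcal F_0$ but not in $\N$. Infection of a slice knot with winding number zero takes $\mathcal F_k$ into $\mathcal F_{k+1}$ \cite{CHL}, so $P^n(mJ)\in\mathcal F_n$.
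\end{proof}

In the language of \cite{DHMS}, every iterate of $P$ is rank-expanding along every knot outside $\N$, however deep in the solvable filtration that knot may lie.

\subsection{Final remarks and future directions}

We have shown that $P(J)\equiv P(J')$ implies $J\equiv J'$. We have not shown the converse, so we do not claim that $P$ is a well defined map on $\C/\N$. One does get a genuine self-embedding on a finer quotient. Declare $J$ and $J'$ equivalent when $P^n(J)\equiv P^n(J')$ for all $n\ge0$. Then $P$ acts on the set of equivalence classes, and Theorem 1 says that it acts injectively.

Two problems seem to be the natural next steps:
\begin{itemize}
\item[(1)] to determine whether $\N$ is larger than the subgroup of knots which have finite order in topological rational concordance. If it is not, then Theorem 1 recovers every companion up to rational concordance and torsion.
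\item[(2)] to extend Theorem 1 to the other colors of the operad of Burke and Koytcheff, that is, to recover a string link from the concordance class of an infection by it.
\end{itemize}

\end{document}
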